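\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{geometry}
\usepackage[square,comma]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Ascr}{\mathcal{A}}

\title{Short $s$-$t$-tours in graphs from any depth-first search tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Traub and Vygen proved that the $s$-$t$-path graph TSP has a $1.497$-approximation algorithm, although its standard linear relaxation has integrality ratio $\frac32$. We give a short proof of this theorem, with ratio $\frac{25}{17}<1.471$. The same proof yields $\frac75+\varepsilon$ for every $\varepsilon>0$. The algorithm uses an arbitrary depth-first search tree, a minimum-cardinality $T$-join in an auxiliary graph, and a dynamic program that guesses one edge per cut. The only nonelementary result we need is the theorem of Edmonds and Johnson on $T$-joins. For $s=t$, a single $T$-join computation gives the ratio $\frac75$ of Seb\H{o} and Vygen.
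\end{abstract}

\section{Introduction}

An instance of the \emph{$s$-$t$-path graph TSP} consists of a connected graph $G=(V,E)$ and vertices $s$ and $t$, which may coincide. An \emph{$s$-$t$-tour} is a walk from $s$ to $t$ that visits every vertex, and its length is its number of steps. The task is to find a shortest one. We write $\opt$ for the minimum length and $n:=|V|$, so $\opt\ge n-1$. We may assume that $G$ is simple. The case $s=t$ is known as the graph TSP.

The approximation ratio $\frac53$ of \citet{Hoo91} was improved for graphs by \citet{MS16}, \citet{Muc14}, and \citet{AKS15}. Then \citet{SV14} reached $\frac32$, for which \citet{Gao13} found a short proof. Since $\frac32$ is also the integrality ratio of the standard linear relaxation, a better guarantee cannot be proved against this relaxation alone. \citet{TV18} were the first to obtain one, namely $1.497$.

We give a new proof of their theorem. Our algorithm runs in polynomial time and finds an $s$-$t$-tour of length at most
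\[
\opt+\tfrac{8}{17}(n-1)\ \le\ \tfrac{25}{17}\,\opt\ <\ 1.471\,\opt .
\]
With more levels of recursion, $\frac8{17}$ can be replaced by any constant larger than $\frac25$.

\subsection{Preliminaries on $T$-joins}

For a vertex set $U$ we denote by $\delta(U)$ the set of edges that have one end in $U$ and the other outside. For a vector $z$ and an edge set $A$ we write $z(A):=\sum_{e\in A}z_e$. A \emph{$T$-join} is a (multi)set of edges whose odd-degree vertices are the elements of $T$. By Euler's theorem, an $(\{s\}\triangle\{t\})$-join in $G$ that connects all vertices can be traversed as an $s$-$t$-tour. We use the following classical result; see also Chapter~29 of \citet{Sch03}.

\begin{theorem}[\citet{EJ73}]\label{thm:EJ}
Let $G'$ be a connected graph and $T\subseteq V(G')$ with $|T|$ even. A $T$-join $J$ of minimum cardinality can be computed in polynomial time. Moreover, $|J|\le z(E(G'))$ for every $z\in\mathbb{R}_{\ge0}^{E(G')}$ such that $z(\delta(U))\ge1$ for all $U\subseteq V(G')$ with $|U\cap T|$ odd.
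\end{theorem}

\subsection{Outline of earlier proofs}

The proof of \citet{TV18} combines a refined ear-decomposition, matroid union and intersection, a dual LP solution, removable pairings, and recursive dynamic programming.

The simplest later route that we know has two parts. The first is a theorem of \citet{TVZ22}: an $\alpha$-approximation algorithm for the (graph) TSP yields an $(\alpha+\varepsilon)$-approximation algorithm for its path version. Other proofs of such a reduction were given by \citet{TV25} and \citet{Li26}. All of them work with a more general problem that has many terminals, and they guess several edges per cut.

The second part is an algorithm for the graph TSP with ratio below $1.497$. \citet{MS16} and \citet{Muc14} obtain $1.461$ and $\frac{13}{9}$ from an extreme point of the subtour LP, a depth-first search guided by this point, and a circulation. \citet{SV14} obtain $\frac75$ from ear-decompositions and matroid intersection. Recently, \citet{GST26} achieved $\frac{89}{64}$, again starting from an extreme point. This gives $\frac{89}{64}+\varepsilon$ for the path version, a ratio that we do not improve.

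Our proof uses neither part. The algorithm solves no LP relaxation, needs no assumption on the connectivity of $G$ beyond connectedness, and all its subproblems are ordinary instances of the $s$-$t$-path graph TSP.

\subsection{Summary of techniques and structure of the paper}

In Section~\ref{sec:join} we use a depth-first search tree to partition $E$ into $n-1$ stars, such that any choice of one edge per star connects $G$. This partition is due to \citet{GST26} and extends the removable pairs of \citet{MS16}. Gupta, Sohrabi, and Tun\c{c}el also introduce a new vertex for each star and optimize connectivity and parity together, by $b$-matching. We use a variant of their auxiliary graph in which an unweighted $T$-join suffices.

The main new step is the analysis in Section~\ref{sec:bound}. Following \citet{Wol80}, we bound the join by a fractional solution, and like \citet{AKS15} we mix a spanning tree into it. However, we build this solution from an optimum tour, whose parity in each cut we can exploit. It works for every depth-first search tree. The only cuts that it does not cover sufficiently contain one step of the optimum tour and at most two tree edges.

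At most $n^2$ cuts contain at most two tree edges, so in Section~\ref{sec:dp} we can guess these steps by dynamic programming. This technique goes back to \citet{BCK07}. We apply it recursively as in \citet{TV18,TV19}, and, like \citet{Zen19}, to a family of cuts that need not be a chain. Section~\ref{sec:conclusion} derives the main theorem.

\section{Computing a tour by one $T$-join}\label{sec:join}

Let $n\ge2$, and let $S$ be the edge set of any depth-first search tree of $G$ with root $s$. For $v\in V\setminus\{s\}$, let $p(v)$ be the parent of $v$, and let $D_v$ be the set of descendants of $v$, including $v$. The \emph{star} of $v$ is
\[
E_v\ :=\ \bigl\{\{p(v),u\}\in E : u\in D_v\bigr\}.
\]
Every edge of $G$ joins a vertex to one of its ancestors, so the $n-1$ stars partition $E$. The only tree edge in $E_v$ is $\{p(v),v\}$.

We extend $G$ to a graph $G'$ as follows (see Figure~\ref{fig:aux}). For every $v\ne s$ we add a new vertex $v'$, which serves as a copy of $p(v)$. For every edge $e=\{p(v),u\}\in E_v$ we add a new edge $e':=\{v',u\}$. All edges of $G$ are kept. Let $T$ be the symmetric difference of $\{s\}\triangle\{t\}$ and the $n-1$ pairs $\{p(v),v'\}$. Then $G'$ is connected, $|T|$ is even, and $T$ contains all new vertices.

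\begin{figure}[ht]
\centering
\begin{tikzpicture}[vertex/.style={circle,draw,inner sep=0pt,minimum size=17pt},
                    tvertex/.style={vertex,fill=black!15}]
 \node[vertex] (s) at (0,2.4) {$s$};
 \node[vertex] (u) at (0,1.2) {$u$};
 \node[vertex] (v) at (-1.3,0) {$v$};
 \node[vertex] (t) at (1.3,0) {$t$};
 \draw (s)--(u) (u)--(v) (u)--(t);
 \draw[dashed] (s) to[bend right=25] (v);
 \draw[dashed] (s) to[bend left=25] (t);
 \begin{scope}[xshift=6.5cm]
  \node[vertex] (s2) at (0,2.4) {$s$};
  \node[vertex] (u2) at (0,1.2) {$u$};
  \node[vertex] (v2) at (-1.3,0) {$v$};
  \node[tvertex] (t2) at (1.3,0) {$t$};
  \node[tvertex] (u3) at (0,0) {$u'$};
  \node[tvertex] (v3) at (-2.6,0) {$v'$};
  \node[tvertex] (t3) at (2.6,0) {$t'$};
  \draw (s2)--(u2) (u2)--(v2) (u2)--(t2);
  \draw[dashed] (s2) to[bend right=25] (v2);
  \draw[dashed] (s2) to[bend left=25] (t2);
  \draw[blue] (u3)--(u2) (u3)--(t2);
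  \draw[blue,line width=2pt] (u3)--(v2) (v3)--(v2) (t3)--(t2);
 \end{scope}
\end{tikzpicture}
\caption{Left: a graph $G$ with the tree $S$ drawn solid. The star $E_u$ consists of the three edges at $s$; the stars $E_v$ and $E_t$ have one edge each. Right: the graph $G'$, with $T$ shaded and the new edges in blue. The bold $T$-join corresponds to the tour $s,v,u,t$.}
\label{fig:aux}
\end{figure}

\begin{lemma}\label{lem:tour}
Let $J$ be a $T$-join in $G'$. Replacing every new edge $e'\in J$ by a copy of $e$ yields an $s$-$t$-tour in $G$ of length $|J|$.
\end{lemma}

\begin{proof}
Let $\bar J$ be the resulting multiset. It arises from $J$ by identifying each $v'$ with $p(v)$. Adding the pairs $\{p(v),v'\}$ to $J$ as edges gives an $(\{s\}\triangle\{t\})$-join, and contracting them preserves this property. So $\bar J$ is an $(\{s\}\triangle\{t\})$-join.

Every new vertex has odd degree in $J$, so $\bar J$ contains an edge of every star. Hence it joins each vertex $u$ to $D_v$ for every child $v$ of $u$. By induction from the leaves to the root, $\bar J$ connects each vertex to all its descendants. Thus it connects $V$.
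\end{proof}

\section{Bounding the size of the $T$-join}\label{sec:bound}

Fix an optimum $s$-$t$-tour, and let $x_e$ be the number of its steps along the edge $e\in E$. Define
\[
\Bscr\ :=\ \bigl\{W\subseteq V : s\in W,\ t\notin W,\ |\delta(W)\cap S|\le2\bigr\}.
\]
Borrowing a term from \citet{TV19}, we call $W\in\Bscr$ \emph{lonely} if $x(\delta(W))=1$. Let $\lambda$ be the number of lonely sets. The goal of this section is to show that $G'$ has a $T$-join with at most $\opt+\frac25(n-1+\lambda)$ edges.

\subsection{A fractional solution}

The optimum tour makes $\opt+1$ visits to vertices. Exactly $\opt+1-n$ of them are \emph{repeated}, which means that the vertex has been visited before. Call a step along an edge of $E_v$ \emph{late} if its end at $p(v)$ is a repeated visit, and let $r_v$ be the number of late steps in $E_v$. Every visit, and in particular the first visit to $p(v)$, is an end of at most two steps. Therefore
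\begin{equation}\label{eq:late}
x(E_v)\ \le\ r_v+2 \quad\text{for all } v\ne s,
\qquad\text{and}\qquad
\sum_{v\ne s}r_v\ \le\ 2(\opt+1-n).
\end{equation}

We scale our fractional solution by $5$. Take three times the tour plus twice the tree, and assign a budget to each star:
\[
y\ :=\ 3x+2\chi^S,
\qquad\qquad
a_v\ :=\ 1+x(E_v)+2r_v ,
\]
where $\chi^S$ is the incidence vector of $S$. By \eqref{eq:late},
\begin{equation}\label{eq:capacity}
y(E_v)\ =\ 3x(E_v)+2\ \le\ 5+a_v .
\end{equation}
For each star $E_v$, we distribute $5$ units over its new edges and $a_v$ units over its original edges, both in proportion to $y$. That is, for $e\in E_v$ we set
\[
z_{e'}\ :=\ 5\cdot\frac{y_e}{y(E_v)},
\qquad\qquad
z_e\ :=\ a_v\cdot\frac{y_e}{y(E_v)} .
\]
The stars partition $E$, so $\sum_{v\ne s}x(E_v)=\opt$. With \eqref{eq:late} we get
\begin{equation}\label{eq:total}
\begin{aligned}
z(E(G'))\ =\ \sum_{v\ne s}(5+a_v)\ &\le\ 6(n-1)+\opt+4(\opt+1-n)\\
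&=\ 5\,\opt+2(n-1).
\end{aligned}
\end{equation}

\subsection{Checking the cuts}

We write $\delta'$ for cuts in $G'$ and $\delta$ for cuts in $G$.

\begin{lemma}\label{lem:cuts}
Let $U\subseteq V(G')$ with $s\in U$ and $|U\cap T|$ odd, and let $W:=U\cap V$. Then $z(\delta'(U))\ge5$, or $W$ is lonely and $z(\delta'(U))\ge3$.
\end{lemma}

\begin{proof}
Let $F$ be the set of vertices $v\ne s$ such that $U$ contains exactly one of $p(v)$ and $v'$, and let $h:=x(\delta(W))$. By the definition of $T$, we have $|U\cap T|\equiv|W\cap(\{s\}\triangle\{t\})|+|F|\pmod 2$. A walk from $s$ to $t$ crosses $\delta(W)$ an odd number of times if and only if $W$ separates $s$ and $t$. Hence
\begin{equation}\label{eq:parity}
|F|+h \text{ is odd.}
\end{equation}

Consider what the edges $e$ and $e'$ with $e\in E_v$ contribute to $z(\delta'(U))$. Note that $e\in\delta'(U)$ if and only if $e\in\delta(W)$.
\begin{itemize}
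\item If $v\notin F$, then $\delta'(U)$ contains both or none of $e$ and $e'$. By \eqref{eq:capacity}, $z_e+z_{e'}\ge y_e$. So the star contributes at least $y(E_v\cap\delta(W))$.
\item If $v\in F$, then $\delta'(U)$ contains exactly one of $e$ and $e'$. So the star contributes at least $\min\{5,a_v\}$.
\end{itemize}

If $W=V$, then $h=0$, and by \eqref{eq:parity} there is a vertex $v\in F$. All new edges of its star are in $\delta'(U)$, and they contribute $5$. So let $W\ne V$. Then $\delta(W)$ contains a step of the tour and an edge of $S$. If $F=\emptyset$, this gives $z(\delta'(U))\ge y(\delta(W))\ge3+2$.

We may therefore assume $F\ne\emptyset$, and also $a_v<5$ for all $v\in F$. Let $R:=\delta(W)\setminus\bigcup_{v\in F}E_v$. Since $h\le x(R)+\sum_{v\in F}x(E_v)$, we obtain
\begin{equation}\label{eq:main}
z(\delta'(U))\ \ge\ \sum_{v\in F}a_v+y(R)
\ \ge\ |F|+h+2\Bigl(x(R)+|R\cap S|+\sum_{v\in F}r_v\Bigr).
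\end{equation}
As $|F|\ge1$ and $h\ge1$, \eqref{eq:parity} implies that $|F|+h$ is $3$ or at least $5$. So we are done unless $|F|+h=3$ and the expression in parentheses is zero. In this situation, all steps and all tree edges in $\delta(W)$ belong to stars $E_v$ with $v\in F$. In particular, $|\delta(W)\cap S|\le|F|$. Two cases remain.

\medskip\noindent\textbf{Case 1:} $|F|=2$ and $h=1$.\\
Since $h$ is odd, $t\notin W$. So $W$ is lonely, and \eqref{eq:main} gives $z(\delta'(U))\ge3$.

\medskip\noindent\textbf{Case 2:} $F=\{v\}$ and $h=2$.\\
The only tree edge in $\delta(W)$ is $\{p(v),v\}$, so $W=V\setminus D_v$. The tour starts in $W$, enters $D_v$, and leaves it again. Both of these steps use edges of $E_v$, so the first starts at $p(v)$ and the second returns to $p(v)$. The second step is thus late, contradicting $r_v=0$.
\end{proof}

\begin{theorem}\label{thm:join}
Given $G$, $s$, $t$, and $S$, we can compute in polynomial time an $s$-$t$-tour of length at most
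\[
\opt+\tfrac25(n-1+\lambda).
\]
\end{theorem}

\begin{proof}
We compute a minimum-cardinality $T$-join $J$ in $G'$ and apply Lemma~\ref{lem:tour}. To bound $|J|$, modify $z$ as follows: for each lonely set $W$, add $2$ on the edge of $\delta(W)$ that the optimum tour uses. Call the result $\bar z$. By Lemma~\ref{lem:cuts}, $\bar z(\delta'(U))\ge5$ whenever $|U\cap T|$ is odd; here we may assume $s\in U$ by passing to the complement. Theorem~\ref{thm:EJ} and \eqref{eq:total} yield
\[
|J|\ \le\ \tfrac15\,\bar z(E(G'))\ \le\ \tfrac15\bigl(5\,\opt+2(n-1)+2\lambda\bigr). \qedhere
\]
\end{proof}

If $s=t$, then $\Bscr$ is empty and $\lambda=0$. So Theorem~\ref{thm:join} already gives a $\frac75$-approximation algorithm for the graph TSP.

\section{Solving instances with many lonely sets}\label{sec:dp}

Call an algorithm \emph{$\beta$-good} if it runs in polynomial time and returns, for every instance, an $s$-$t$-tour of length at most $\opt+\beta(n-1)$. We show that the lonely sets, which make the bound of Theorem~\ref{thm:join} worse, can be used to improve any such algorithm.

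\begin{lemma}\label{lem:dp}
Let $\Ascr$ be a $\beta$-good algorithm. Given $G$, $s$, $t$, and $S$, we can compute in polynomial time an $s$-$t$-tour of length at most
\[
\opt+\beta(n-1-\lambda).
\]
\end{lemma}

\begin{proof}
A set $W$ containing $s$ is determined by $\delta(W)\cap S$. Hence $|\Bscr|\le n^2$, and we can list $\Bscr$.

We build a digraph whose nodes are a sink and all pairs $(W,u)$ with $W\in\Bscr\cup\{\emptyset\}$ and $u\in V\setminus W$. Such a pair stands for having visited $W$ and just arrived at $u$. Each arc represents a walk in $G$, and its cost is the length of this walk. The following arcs leave $(W,u)$.
\begin{itemize}
\item Let $W'\in\Bscr$ be such that $W\cup\{u\}\subseteq W'$ and $G[W'\setminus W]$ is connected. For every edge $\{w,w'\}$ with $w\in W'\setminus W$ and $w'\notin W'$, there is an arc to $(W',w')$. It represents the $u$-$w$-tour in $G[W'\setminus W]$ found by $\Ascr$, followed by the step from $w$ to $w'$.
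\item If $G[V\setminus W]$ is connected, there is an arc to the sink. It represents the $u$-$t$-tour in $G[V\setminus W]$ found by $\Ascr$.
\end{itemize}
The digraph has polynomial size. Along any path from $(\emptyset,s)$ to the sink, the walks concatenate to an $s$-$t$-tour in $G$. We return the tour given by a cheapest such path.

For a lonely set $W$, exactly one step of the optimum tour crosses $\delta(W)$, and $W$ is the set of vertices visited before this step. So the lonely sets form a chain $W_1\subset\dots\subset W_\lambda$, and their $\lambda$ steps are distinct. Let $W_0:=\emptyset$ and $W_{\lambda+1}:=V$. Deleting these steps splits the optimum tour into $\lambda+1$ walks, of total length $\opt-\lambda$. For $i=0,\dots,\lambda$, the $i$-th walk visits exactly the vertices of $W_{i+1}\setminus W_i$; let $u_i$ be its first vertex.

Thus the digraph has a path through $(W_0,u_0),\dots,(W_\lambda,u_\lambda)$ to the sink, on which $\Ascr$ is applied to the vertex sets and endpoints of these walks. Its cost is at most
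\[
\lambda+(\opt-\lambda)+\beta\sum_{i=0}^{\lambda}\bigl(|W_{i+1}\setminus W_i|-1\bigr)
\ =\ \opt+\beta(n-1-\lambda). \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:boost}
If there is a $\beta$-good algorithm for some $\beta>0$, then there is a $\frac{4\beta}{5\beta+2}$-good algorithm.
\end{theorem}

\begin{proof}
Instances with $n=1$ are trivial. Otherwise compute a depth-first search tree $S$, apply Theorem~\ref{thm:join} and Lemma~\ref{lem:dp} with this tree, and return the shorter tour. Its length exceeds $\opt$ by at most the weighted average
\[
\frac{5\beta}{5\beta+2}\cdot\frac25\,(n-1+\lambda)\ +\ \frac{2}{5\beta+2}\cdot\beta\,(n-1-\lambda)
\ =\ \frac{4\beta}{5\beta+2}\,(n-1). \qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Two applications of Theorem~\ref{thm:boost} give the theorem of \citet{TV18}, with a smaller constant.

\begin{theorem}\label{thm:main}
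The $s$-$t$-path graph TSP has a polynomial-time approximation algorithm with ratio $\frac{25}{17}<1.497$.
\end{theorem}

\begin{proof}
Take a spanning tree and double all its edges outside its $s$-$t$-path. This is an $s$-$t$-tour of length at most $2(n-1)\le\opt+(n-1)$, so we have a $1$-good algorithm. Theorem~\ref{thm:boost} turns it into a $\frac47$-good algorithm, and then into an $\frac8{17}$-good algorithm. Finally, $\opt+\frac8{17}(n-1)\le\frac{25}{17}\opt$.
\end{proof}

\begin{corollary}
For every fixed $0<\varepsilon\le\frac12$, an $s$-$t$-tour of length at most $\opt+(\frac25+\varepsilon)(n-1)$ can be computed in time $n^{O(\log(1/\varepsilon))}$.
\end{corollary}

\begin{proof}
By induction, $k$ applications of Theorem~\ref{thm:boost} to the $1$-good algorithm yield a $\beta_k$-good algorithm with $\beta_k=2/(5-3\cdot2^{-k})\le\frac25+2^{-k}$. Each application multiplies the running time by a fixed polynomial in $n$. Choose $k=\lceil\log_2(1/\varepsilon)\rceil$.
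\end{proof}

Our analysis compares with an optimum tour throughout. Even for $s=t$ it therefore gives no bound on the integrality ratio, in contrast to the results of \citet{SV14} and \citet{GST26}.

We have made no use of the freedom to choose the depth-first search tree. It would be interesting to know whether a careful choice can lower the constant $\frac25$ in Theorem~\ref{thm:join}, or keep $\lambda$ so small that a single $T$-join beats $\frac32$ also for $s\ne t$.

\begin{thebibliography}{99}
\small

\bibitem[An et~al.(2015)]{AKS15}
H.-C. An, R. Kleinberg, and D.B. Shmoys. Improving Christofides' algorithm for the $s$-$t$ path TSP. \emph{Journal of the ACM} 62 (2015), Article 34.

\bibitem[Blum et~al.(2007)]{BCK07}
A. Blum, S. Chawla, D.R. Karger, T. Lane, A. Meyerson, and M. Minkoff. Approximation algorithms for orienteering and discounted-reward TSP. \emph{SIAM Journal on Computing} 37 (2007), 653--670.

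\bibitem[Edmonds and Johnson(1973)]{EJ73}
J. Edmonds and E.L. Johnson. Matching, Euler tours and the Chinese postman. \emph{Mathematical Programming} 5 (1973), 88--124.

\bibitem[Gao(2013)]{Gao13}
Z. Gao. An LP-based $\frac32$-approximation algorithm for the $s$-$t$ path graph traveling salesman problem. \emph{Operations Research Letters} 41 (2013), 615--617.

\bibitem[Gupta et~al.(2026)]{GST26}
S. Gupta, M. Sohrabi, and L. Tun\c{c}el. Approximating graphic TSP by $b$-matchings. arXiv:2611.13585, 2026.

\bibitem[Hoogeveen(1991)]{Hoo91}
J.A. Hoogeveen. Analysis of Christofides' heuristic: some paths are more difficult than cycles. \emph{Operations Research Letters} 10 (1991), 291--295.

\bibitem[Li(2026)]{Li26}
H. Li. Reducing asymmetric path TSP to asymmetric TSP. arXiv:2611.21453, 2026.

\bibitem[M\"omke and Svensson(2016)]{MS16}
T. M\"omke and O. Svensson. Removing and adding edges for the traveling salesman problem. \emph{Journal of the ACM} 63 (2016), Article 2.

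\bibitem[Mucha(2014)]{Muc14}
M. Mucha. $\frac{13}{9}$-approximation for graphic TSP. \emph{Theory of Computing Systems} 55 (2014), 640--657.

\bibitem[Schrijver(2003)]{Sch03}
A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem[Seb\H{o} and Vygen(2014)]{SV14}
A. Seb\H{o} and J. Vygen. Shorter tours by nicer ears: 7/5-approximation for the graph-TSP, 3/2 for the path version, and 4/3 for two-edge-connected subgraphs. \emph{Combinatorica} 34 (2014), 597--629.

\bibitem[Traub and Vygen(2018)]{TV18}
V. Traub and J. Vygen. Beating the integrality ratio for $s$-$t$-tours in graphs. arXiv:1804.03112, 2018.

\bibitem[Traub and Vygen(2019)]{TV19}
V. Traub and J. Vygen. Approaching $\frac32$ for the $s$-$t$-path TSP. \emph{Journal of the ACM} 66 (2019), Article 14.

\bibitem[Traub and Vygen(2025)]{TV25}
V. Traub and J. Vygen. \emph{Approximation Algorithms for Traveling Salesman Problems}. Cambridge University Press, 2025.

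\bibitem[Traub et~al.(2022)]{TVZ22}
V. Traub, J. Vygen, and R. Zenklusen. Reducing path TSP to TSP. \emph{SIAM Journal on Computing} 51 (2022); arXiv:1907.10376.

\bibitem[Wolsey(1980)]{Wol80}
L.A. Wolsey. Heuristic analysis, linear programming and branch and bound. \emph{Mathematical Programming Study} 13 (1980), 121--134.

\bibitem[Zenklusen(2019)]{Zen19}
R. Zenklusen. A 1.5-approximation for path TSP. \emph{Proceedings of the 30th ACM-SIAM Symposium on Discrete Algorithms} (2019), 1539--1549.

\end{thebibliography}

\end{document}
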